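\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{propi}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{On the average number of normals of a plane convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n(K)$ be the average number of normals of a plane convex body $K$ that pass through a uniformly distributed point of $K$. The study of its extremal values goes back to Santal\'o. Hann and Hug proved that $n(K)\le 12$, and that $n(K)\le 8$ for centrally symmetric bodies. It has been an open question whether the bound $8$ holds for all bodies. We show that it does not: an explicit nonagon has $n(K)=8.357\ldots$ We also show that $12$ is not optimal. More precisely,
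\[
8.915\ldots=\frac{4\pi}{\pi-\sqrt3}\ \le\ \sup_K n(K)\ \le\ \frac{20+4\sqrt{10}}{3}=10.883\ldots
\]
In contrast, $12$ turns out to be the best constant valid in all smooth and strictly convex normed planes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normals through a random point}
Let $K\subset\R^m$ be a convex body, that is, a compact convex set with nonempty interior, and let $|K|$ be its volume.

\begin{defi}[Average number of normals]
A \emph{normal} of $K$ is a pair $(x,u)$, where $x\in\partial K$ and $u$ is the outer unit normal of a supporting hyperplane at $x$. It \emph{passes through} $y$ if $y\in x+\R u$. We denote by $n(K,y)$ the number of normals passing through $y$, and we set
\[
n(K)=\frac1{|K|}\int_K n(K,y)\,dy .
\]
\end{defi}

In mechanical terms, $n(K,y)$ counts the equilibrium positions of $K$ on a horizontal floor when the center of mass is at $y$. A disk has $n(K)=2$, an equilateral triangle has $n(K)=6$ and a square has $n(K)=8$.

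The problem of the extremal values of $n(K)$ originates with Santal\'o \cite{Santalo}. In the plane, the work of Hann \cite{Hann93} and Hug \cite{Hug} gives $n(K)\le 12$ in general and $n(K)\le 8$ for centrally symmetric bodies. Thus the number
\[
N=\sup\{n(K): K\subset \R^2 \text{ is a convex body}\}
\]
lies in $[8,12]$. To our knowledge neither end of this interval has been improved since. The gap is the subject of Hann's problem article \cite{Hann96}, and Domokos and L\'angi \cite[Question 1]{DL} ask whether there is a plane convex body with $n(K)>8$. Our first result settles this question (see Theorem \ref{thm:polygons}).

\begin{thmi}[More than eight normals on average]
Divide each arc of a Reuleaux triangle into $k$ equal parts, and let $P_k$ be the resulting inscribed $3k$-gon. Then
\[
n(P_3)=8.357\ldots\qquad\text{and}\qquad \lim_{k\to\infty}n(P_k)=\frac{4\pi}{\pi-\sqrt3}=8.915\ldots
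\]
\end{thmi}

\begin{remark}[Higher dimensions]
For centrally symmetric bodies in $\R^m$ the sharp bound is $3^m-1$. It is noted in \cite[Section 2]{DL} that no convex body was known to exceed it. Prisms over $P_3$ do so for every $m\geq 2$ (Corollary \ref{cor:prisms}).
\end{remark}

\subsection{Relation with normal chords}
At almost every point $x\in\partial K$ the supporting line is unique. Let $c(x)$ be the length of the chord of $K$ that starts at $x$ and is perpendicular to this line. We call
\[
J(K)=\int_{\partial K}c\,ds
\]
the \emph{normal chord integral} of $K$. The next statement turns the counting problem into a metric one (see Proposition \ref{prop:chord} and Corollary \ref{cor:sup}).

\begin{propi}[Normals and normal chords]
Every plane convex body satisfies $n(K)\le 2J(K)/|K|$, with equality for polygons. Moreover,
\[
N=\sup_K \frac{2J(K)}{|K|}.
\]
\end{propi}

\begin{example}[Bodies of constant width]\label{ex:width}
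If $K$ has constant width $1$, then $c=1$ and the perimeter is $\pi$, so $J(K)=\pi$. The Reuleaux triangle has area $(\pi-\sqrt3)/2$, which explains the limit in the theorem above. The bodies of constant width themselves satisfy $n(K)\le 2\pi/(\pi-\sqrt3)$, see \cite{Santalo,Chakerian84}. Replacing the arcs by many short segments is therefore essential.
\end{example}

By estimating $J(K)$ inside a circumscribed rectangle we improve the other end of the interval (see Theorem \ref{thm:upper}).

\begin{thmi}[The upper bound]
Every plane convex body satisfies
\[
n(K)\le \frac{20+4\sqrt{10}}{3}=10.883\ldots
\]
\end{thmi}

We do not determine $N$ exactly. We conjecture that $N=4\pi/(\pi-\sqrt3)$.

\begin{remark}[The normed case]
Hann \cite{Hann97} extended the bound $12$ to normals in smooth and strictly convex normed planes. Theorem \ref{thm:normed} shows that in this generality $12$ cannot be lowered. So a better bound for $N$ has to use some special property of the Euclidean norm.
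\end{remark}

\subsection{Related work}
The history of the problem is surveyed in \cite{DL}. Computing the average through the Jacobian of the normal map is the method of Chakerian \cite{Chakerian84} and Hann \cite{Hann93}, who also expresses $n(P)$ for a polytope through the regions swept by the normals of its faces. Hug \cite{Hug} removed the regularity assumptions, and showed that a centrally symmetric polygon has $n(P)=8$ exactly when it is inscribed in a circle. Domokos, L\'angi and Szab\'o \cite{DLS} described the additional equilibria created by a fine discretization. The closest result to our construction is \cite[Theorem 6]{DL}: under suitable assumptions, fine polygons inscribed in a smooth body $K$ have a larger average than $K$. Its proof uses, as we do, that stable and unstable equilibria are equal in number. Reuleaux triangles in normed planes are studied in \cite{Chakerian66}, and they are used in \cite{DL} for the normals of bodies of constant width.

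\section{Preliminaries}

\subsection{The normal map}\label{sec:normalmap}
Let $K\subset\R^2$ be a convex body and let $B$ be the unit disk. For $u=(\cos\theta,\sin\theta)$ we write $u^\perp=(-\sin\theta,\cos\theta)$. The map $(x,u)\mapsto x+u$ is a bijection from the set of normals of $K$ onto $\partial(K+B)$. Its inverse is Lipschitz, since $x$ is the point of $K$ nearest to $x+u$.

Parametrizing $\partial(K+B)$ counterclockwise by arc length $t$, we obtain a closed Lipschitz curve $(x(t),u(t))$ that runs once through all the normals. For almost every $t$,
\[
x'=s'\,u^\perp,\qquad u'=\theta'\,u^\perp,\qquad s',\theta'\ge0,
\]
where $s$ is arc length on $\partial K$. Let $c(t)$ be the length of $K\cap(x(t)+\R u(t))$. The \emph{normal map}
\[
\Phi(t,r)=x(t)-r\,u(t),\qquad 0\le r\le \operatorname{diam}K,
\]
is Lipschitz, and its Jacobian has absolute value $|s'-r\theta'|$. We have $\Phi(t,r)\in K$ exactly when $r\le c(t)$, and $n(K,y)=\#\Phi^{-1}(y)$ for $y\in K$.

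\subsection{The area formula}
For a Lipschitz map $\Phi$ between planar domains and a measurable set $E$, the area formula \cite[3.2.3]{Federer} states that
\begin{equation}\label{eq:area}
\int_{\R^2}\#\big(E\cap\Phi^{-1}(y)\big)\,dy=\int_E|\det D\Phi| .
\end{equation}
Applied to the normal map, it shows that almost every $y$ has finitely many preimages $(t,r)$, and that at each of them the formulas for $x'$ and $u'$ hold and $s'-r\theta'\ne0$. We call such a point $y$ \emph{regular}.

For a real number $f$ we write $f_\pm=\max(\pm f,0)$.

\section{The normal chord integral}

\begin{prop}\label{prop:chord}
For every plane convex body $K$ we have $n(K)\le 2J(K)/|K|$. Equality holds if $K$ is a polygon.
\end{prop}

\begin{proof}
Let $y$ be a regular interior point of $K$. The normals through $y$ correspond to the zeros of the continuous periodic function
\[
g(t)=\langle x(t)-y,\,u(t)^\perp\rangle .
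\]
At a zero we have $y=\Phi(t,r)$ with $r=\langle x-y,u\rangle$, and $g'(t)=s'-r\theta'\neq0$. There are finitely many zeros, so the signs of $g'$ at consecutive zeros alternate. Hence exactly half of the preimages of $y$ satisfy $s'-r\theta'>0$. By \eqref{eq:area},
\[
\int_K n(K,y)\,dy=2\int\!\!\int_0^{c(t)}(s'-r\theta')_+\,dr\,dt\le 2\int c(t)\,s'(t)\,dt=2J(K).
\]
For a polygon, $\theta'=0$ along the edges and $s'=0$ at the vertices. In both cases $(s'-r\theta')_+=s'$, and we get equality.
\end{proof}

\subsection{An arc in the corner of a rectangle}\label{sec:corner}
Suppose that $K\subset[0,a]\times[0,b]$ and that $K$ contains the points
\[
z_1=(a,\,b-q),\qquad z_2=(a-p,\,b),\qquad 0\le p\le a,\quad 0\le q\le b.
\]
Let $\gamma$ be the arc of $\partial K$ that goes from $z_1$ to $z_2$ in the triangle with vertices $z_1$, $(a,b)$, $z_2$. If $pq=0$, it is the segment $[z_1,z_2]$. Let $S$ be the area between $\gamma$ and this segment, and put
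\[
T=\frac{pq}{2},\qquad G=aq+bp-pq,\qquad D=\int_\gamma\big(\langle z,u\rangle-c\big)\,ds .
\]
Here $z$ runs through $\gamma$ and $u$ is the outer unit normal at $z$. We call $D$ the \emph{defect} of $\gamma$.

The integral of $\langle z,u\rangle$ is twice the area of the sector spanned by $\gamma$ from the origin. Since $G=\det(z_1,z_2)\geq 0$, this gives
\begin{equation}\label{eq:arc}
\int_\gamma c\,ds=G+2S-D .
\end{equation}
The defect vanishes if the normal chords of $\gamma$ all end at the origin. We now show that a small defect forces the arc to bulge.

\begin{prop}\label{prop:corner}
We have $D\ge0$. If $T>0$, then also
\[
D\ \ge\ T-\frac{GS}{T}-\frac{S^2}{T}.
\]
\end{prop}

\begin{proof}
Parametrize $\gamma$ by arc length, and write $z=(X,Y)$ and $u=(\cos\theta,\sin\theta)$. The angle $\theta\in[0,\pi/2]$ is nondecreasing along $\gamma$. The function $F=|z|^2/2$ satisfies, almost everywhere,
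\begin{equation}\label{eq:Fprime}
F'=Y\cos\theta-X\sin\theta,\qquad -a\sin\theta\le F'\le b\cos\theta .
\end{equation}
Set $\Lambda=\langle z,u\rangle-c$. The point $z-cu$ lies in the rectangle, so $c\cos\theta\le X$ and $c\sin\theta\le Y$. These two inequalities can be rewritten as
\begin{equation}\label{eq:walls}
\Lambda\ge F'\tan\theta\quad(\theta<\pi/2),\qquad\qquad \Lambda\ge -F'\cot\theta\quad(\theta>0).
\end{equation}
It follows that
\begin{equation}\label{eq:phi}
\Lambda\ge\varphi F'\qquad\text{for every real $\varphi$ with } -\cot\theta\le\varphi\le\tan\theta .
\end{equation}
For $0<\theta<\pi/2$ this is a convex combination of the inequalities \eqref{eq:walls}. For $\theta=0$ we have $\Lambda\ge0$, $\varphi\le0$ and $F'\ge0$. For $\theta=\pi/2$ we have $\Lambda\ge0$, $\varphi\ge0$ and $F'\le0$. Taking $\varphi=0$ in \eqref{eq:phi} proves $D\ge0$.

Assume now that $p,q>0$. The segment $[z_1,z_2]$ has length $\ell=\sqrt{p^2+q^2}$ and unit normal $\nu=(q,p)/\ell=(\cos\alpha,\sin\alpha)$. The height of $\gamma$ over this segment is
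\[
\eta=\langle z-z_1,\nu\rangle\ge0,\qquad\text{with}\quad \eta'=\sin(\alpha-\theta).
\]
Thus $\eta$ is first nondecreasing and then nonincreasing. By convexity its maximum $\eta_{\max}$ satisfies $\ell\eta_{\max}\le 2S$. Put
\[
\kappa=\frac{G}{pq}=\frac ap+\frac bq-1\ \ge\ \max\Big(\frac ap,\frac bq\Big).
\]
We claim that, almost everywhere on $\gamma$,
\begin{align}
\Lambda&\ge-\frac qp\,F'-\kappa\ell\,(\eta')_-,\label{eq:first}\\
\Lambda&\ge\phantom{-}\frac pq\,F'-\kappa\ell\,(\eta')_+.\label{eq:second}
\end{align}
If $\theta\le\alpha$, then \eqref{eq:first} is \eqref{eq:phi} with $\varphi=-\cot\alpha$. If $\theta>\alpha$, then \eqref{eq:walls} and \eqref{eq:Fprime} give
\[
\Lambda+F'\cot\alpha\ \ge\ (\cot\alpha-\cot\theta)F'\ \ge\ -a\,\frac{\sin(\theta-\alpha)}{\sin\alpha}=-\frac ap\,\ell\,(\eta')_- .
\]
Similarly, if $\theta\ge\alpha$, then \eqref{eq:second} is \eqref{eq:phi} with $\varphi=\tan\alpha$. If $\theta<\alpha$, then
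\[
\Lambda-F'\tan\alpha\ \ge\ -(\tan\alpha-\tan\theta)F'\ \ge\ -b\,\frac{\sin(\alpha-\theta)}{\cos\alpha}=-\frac bq\,\ell\,(\eta')_+ .
\]
This proves the claim.

Let $z_0=(q^2z_1+p^2z_2)/\ell^2$, and let $z_*=z_0+\eta_*\nu$ be the point of $\gamma$ above $z_0$. We integrate \eqref{eq:first} from $z_1$ to $z_*$ and \eqref{eq:second} from $z_*$ to $z_2$. Since $\eta$ first rises and then falls, the two integrals of $(\eta')_-$ and $(\eta')_+$ add up to $\eta_{\max}-\eta_*$. Therefore
\begin{equation}\label{eq:integrated}
D\ge\frac{\ell^2}{pq}\left(\frac{q^2F(z_1)+p^2F(z_2)}{\ell^2}-F(z_*)\right)-\kappa\ell(\eta_{\max}-\eta_*).
\end{equation}
The function $F$ is quadratic and $\langle z_0,\nu\rangle=G/\ell$, so
\[
\frac{q^2F(z_1)+p^2F(z_2)}{\ell^2}=F(z_0)+\frac{p^2q^2}{2\ell^2},\qquad
F(z_*)=F(z_0)+\frac{G\eta_*}{\ell}+\frac{\eta_*^2}{2}.
\]
Substituting into \eqref{eq:integrated} we obtain
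\[
D\ge\frac{pq}{2}-\kappa\ell\eta_{\max}-\frac{(\ell\eta_*)^2}{2pq}.
\]
The statement follows from $\ell\eta_*\le\ell\eta_{\max}\le2S$ and $pq=2T$.
\end{proof}

In order to add these estimates over several arcs we make them linear. Set
\[
\sigma_0=\sqrt{10}-3,\qquad \mu=\frac{4}{1+\sigma_0}=\frac{4+2\sqrt{10}}3 .
\]
Note that $\mu\sigma_0=4-\mu<0.56$.

\begin{cor}\label{cor:linear}
In the situation above,
\[
D+\mu S\ \ge\ \mu\sigma_0\left(T+\frac{6T-G}{2\sqrt{10}}\right).
\]
\end{cor}

\begin{proof}
If $T=0$, the right-hand side is nonpositive and there is nothing to prove. Let $T>0$, and put $C=G/T=2\kappa\ge2$ and $\sigma=S/T$. The positive root of $1-C\sigma-\sigma^2$ is
\[
\rho(C)=\frac{\sqrt{C^2+4}-C}{2}.
\]
If $\sigma\ge\rho(C)$, then $D\ge 0$ gives $(D+\mu S)/T\ge\mu\rho(C)$. If $\sigma\le\rho(C)$, we use Proposition \ref{prop:corner} and the fact that the concave function $1-C\sigma-\sigma^2+\mu\sigma$ attains its minimum over $[0,\rho(C)]$ at an endpoint. In both cases
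\[
\frac{D+\mu S}{T}\ge\min\big(1,\ \mu\rho(C)\big).
\]
The function $\mu\rho$ is convex, so it lies above its tangent line at $C=6$, which is
\[
L(C)=\mu\sigma_0\Big(1+\frac{6-C}{2\sqrt{10}}\Big).
\]
Moreover $L(C)\le L(2)<0.56\cdot1.64<1$. Hence $D+\mu S\ge T\,L(C)$, as claimed.
\end{proof}

\section{An upper bound for all bodies}

\begin{thm}\label{thm:upper}
Every plane convex body $K$ satisfies $J(K)\le(2+\mu)|K|$. Consequently
\[
n(K)\le\frac{20+4\sqrt{10}}3 .
\]
\end{thm}

\begin{proof}
Choose coordinates in which a longest chord of $K$ is horizontal and the circumscribed axis-parallel rectangle is $[0,a]\times[0,b]$. The perpendiculars to a longest chord at its endpoints support $K$. So these endpoints are $(0,b_0)$ and $(a,b_0)$ for some $b_0\in[0,b]$.

Choose also a point of $K$ on each horizontal side of the rectangle. The four points divide $\partial K$ into four arcs, one for each corner. After a reflection of the rectangle, each arc is as in Section \ref{sec:corner}. Let $p_i,q_i,S_i,T_i,G_i,D_i$ be the corresponding quantities for $i=1,\dots,4$, and put $Q=ab/2$.

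The two upper corners have $q_i=b-b_0$ and the two lower corners have $q_i=b_0$. In each of these pairs the numbers $p_i$ add up to $a$. It follows that
\[
\sum_i T_i=Q,\qquad \sum_i G_i=2ab+2ab-ab=6Q,\qquad |K|=Q+\sum_i S_i .
\]
Summing Corollary \ref{cor:linear} over the four arcs, the terms $6T_i-G_i$ cancel and we get
\[
\sum_i D_i\ \ge\ (4-\mu)Q-\mu\sum_i S_i .
\]
By \eqref{eq:arc},
\[
J(K)=6Q+2\sum_i S_i-\sum_i D_i\ \le\ (2+\mu)\Big(Q+\sum_i S_i\Big)=(2+\mu)|K| .
\]
Proposition \ref{prop:chord} now gives $n(K)\le4+2\mu=(20+4\sqrt{10})/3$.
\end{proof}

\section{The normed case}

Let $M$ be the unit disk of a smooth and strictly convex norm $\|\cdot\|$ on $\R^2$. For a Euclidean unit vector $u$, let $e(u)$ be the point of $\partial M$ with outer normal $u$. It depends continuously on $u$. For a normal $(x,u)$ of $K$, the associated \emph{$M$-normal} is the line $x+\R\, e(u)$. Counting these lines in place of $x+\R u$ defines $n_M(K,y)$ and $n_M(K)$. Hann \cite{Hann97} proved that $n_M(K)\le12$ when $K$ is a polygon or has $C^2$ boundary.

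Let $x\in\partial K$ be a point with a unique supporting line. Denote by $d(x)$ the Euclidean distance from this line to the other endpoint of the chord of $K$ on the $M$-normal at $x$, and set
\[
J_M(K)=\int_{\partial K}d(x)\,ds .
\]
For $M=B$ we recover $n(K)$ and $J(K)$.

\begin{lemma}\label{lem:normedpolygon}
Every convex polygon $P$ satisfies $n_M(P)\ge 2J_M(P)/|P|$.
\end{lemma}

\begin{proof}
The $M$-normals at the relative interior points of an edge $E$ fill an open strip, which meets $P$ in a set of area $\int_E d(x)\,ds$. It is therefore enough to show that an interior point $y$ contained in $j\geq 1$ of these strips lies on at least $2j$ of the $M$-normals.

By strict convexity, each of the $j$ strips gives a strict local minimum of $x\mapsto\|x-y\|$ on $\partial P$, located inside an edge. These minima cut $\partial P$ into $j$ open arcs, and each arc contains a local maximum $x$. Again by strict convexity, $x$ is a vertex. The disk $y+\|x-y\|M$ contains initial pieces of both edges at $x$, so its tangent line at $x$ supports $P$. The corresponding $M$-normal passes through $y$. This gives $j$ further normals.
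\end{proof}

\begin{prop}\label{prop:approx}
If convex polygons $K_i$ converge to a convex body $K$ in the Hausdorff metric, then
\[
\liminf_{i\to\infty}n_M(K_i)\ge\frac{2J_M(K)}{|K|}.
\]
\end{prop}

\begin{proof}
Parametrize the boundaries by the polar angle about an interior point of $K$. For almost every angle, the corresponding points $x\in\partial K$ and $x_i\in\partial K_i$ all have unique outer normals $u$ and $u_i$. We have $x_i\to x$. Every limit point of $(u_i)$ is an outer normal of $K$ at $x$, so $u_i\to u$. In particular, the densities of arc length with respect to the polar angle converge.

The $M$-normal at $x$ is transverse to the unique supporting line at $x$, so it meets the interior of $K$. If $x-r\,e(u)$ is an interior point of $K$, then $x_i-r\,e(u_i)\in K_i$ for large $i$. Hence $\liminf d_i(x_i)\ge d(x)$, where $d_i$ refers to $K_i$. Fatou's lemma gives $\liminf J_M(K_i)\ge J_M(K)$. Since $|K_i|\to|K|$, Lemma \ref{lem:normedpolygon} completes the proof.
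\end{proof}

Taking $M=B$ and using Proposition \ref{prop:chord} we obtain the following.

\begin{cor}\label{cor:sup}
We have $N=\sup_K 2J(K)/|K|$, where $K$ runs over all plane convex bodies.
\end{cor}

\begin{thm}\label{thm:normed}
For every $\varepsilon>0$ there are a smooth and strictly convex norm on $\R^2$, with unit disk $M$, and a convex polygon $P$ such that $n_M(P)>12-\varepsilon$.
\end{thm}

\begin{proof}
For an integer $j\ge1$ consider
\[
M=\{X^{2j}+Y^{2j}+(X+Y)^{2j}\le2\},\qquad H=\{|X|,\,|Y|,\,|X+Y|\le1\}.
\]
The body $M$ is smooth and strictly convex, and its boundary contains the vertices of the hexagon $H$. Thus $H\subset M\subset2^{1/(2j)}H$, and $|M|\to|H|=3$ as $j\to\infty$.

Let $\Delta$ be the triangle with vertices $v_0=(0,0)$, $v_1=(1,0)$, $v_2=(0,1)$, and let
\[
K=(v_0+M)\cap(v_1+M)\cap(v_2+M)
\]
be the associated Reuleaux triangle. The affine map $(X,Y)\mapsto(1-X-Y,\,X)$ permutes the $v_i$ cyclically. Its linear part preserves $M$, so the map preserves $K$. This linear part and $-\mathrm{id}$ generate a group of order six, which shows that the sector $\Sigma=M\cap\{X,Y\ge0\}$ has area $|M|/6$.

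We have $\Sigma\subset[0,1]^2\subset(v_1+H)\cap(v_2+H)$, and hence $K\cap\{X,Y\ge0\}=\Sigma$. No point with $X,Y<0$ belongs to $v_1+M$. By symmetry, $K$ is the union of three copies of $\Sigma$, any two of which intersect in $\Delta$. Therefore
\[
|K|=3|\Sigma|-2|\Delta|=\frac{|M|}{2}-1 .
\]
The curved side of $\Sigma$ lies in $\partial K$, and the $M$-normals along it pass through $v_0$. So $d(x)\ge\langle x,u\rangle$ there, and this side contributes at least $2|\Sigma|$ to $J_M(K)$. The same holds for the other two sides, whence
\[
\frac{2J_M(K)}{|K|}\ge\frac{4|M|}{|M|-2}.
\]
The right-hand side tends to $12$ as $j\to\infty$. We fix a large $j$ and apply Proposition \ref{prop:approx}.
\end{proof}

\section{Polygons with many normals}

We return to the Euclidean plane. Corollary \ref{cor:sup} and Example \ref{ex:width} already give $N\ge4\pi/(\pi-\sqrt3)$. Here we compute the average exactly for a sequence of polygons approaching this value.

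\subsection{The polygons}
Let $v,v',v''$ be the vertices of an equilateral triangle with side $1$. Join each pair of them by the shorter arc of the unit circle centered at the third. Divide each of the three arcs into $k$ equal parts, and let $P_k$ be the convex hull of the $3k$ division points, including $v,v',v''$. Put $\delta=\pi/(6k)$. Every edge of $P_k$ has length $2\sin\delta$ and lies at distance $\cos\delta$ from the center of its arc.

The triangles spanned by these edges and centers cover the triangle $vv'v''$ three times and the rest of $P_k$ once. Hence
\begin{equation}\label{eq:areaP}
2|P_k|=3k\sin2\delta-\sqrt3 .
\end{equation}

\subsection{The count}

\begin{thm}\label{thm:polygons}
For every $k\ge1$,
\[
n(P_k)=\frac{12}{3k\sin2\delta-\sqrt3}\left(k\sin2\delta-\sin^2\delta\,\sum_{j=1}^k\tan 2j\delta\right).
\]
In particular $n(P_3)>8$, and $n(P_k)\to4\pi/(\pi-\sqrt3)$ as $k\to\infty$.
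\end{thm}

\begin{proof}
Let $E_1,\dots,E_k$ be the edges inscribed in the arc centered at $v$, numbered starting from $v'$. The integral $\int_{E_j}c\,ds$ is the area of the part of $P_k$ in the strip perpendicular to $E_j$ with base $E_j$. This strip has half-width $\sin\delta$. Its axis passes through $v$ and makes the angle $(2j-1)\delta$ with $[v,v']$.

By the inscribed angle theorem, the two edges of $P_k$ at $v$ make the angle $\pi/6-\delta$ with $[v,v']$ and $[v,v'']$ respectively, on the outside of the triangle. Their angles with the axis of the strip are therefore
\[
\frac\pi2-2(k+1-j)\delta\qquad\text{and}\qquad\frac\pi2-2j\delta .
\]
Both angles lie in $[\pi/6,\pi/2)$. Since the two edges have length $2\sin\delta$, they reach the boundary lines of the strip. Thus the part of $P_k$ in the strip is a rectangle with sides $2\sin\delta$ and $\cos\delta$, from which two right triangles meeting at $v$ have been removed. This gives
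\[
\int_{E_j}c\,ds=\sin2\delta-\frac{\sin^2\delta}{2}\Big(\tan2j\delta+\tan2(k+1-j)\delta\Big).
\]
Summing over $j$ and over the three arcs,
\[
J(P_k)=3k\sin2\delta-3\sin^2\delta\,\sum_{j=1}^k\tan2j\delta .
\]
The formula now follows from \eqref{eq:areaP} and the equality case of Proposition \ref{prop:chord}. For $k=3$ it reads
\[
n(P_3)=12\cdot\frac{3\sin20^\circ-\sin^210^\circ\,(\tan20^\circ+\tan40^\circ+\tan60^\circ)}{9\sin20^\circ-\sqrt3}.
\]
The numerator of this fraction is $0.937555\ldots$ and the denominator is $1.346130\ldots$, so $n(P_3)=8.357\ldots$ Finally, as $k\to\infty$ we have $k\sin2\delta\to\pi/3$, while the term with the tangents is at most $\sqrt3\,k\delta^2$ and tends to zero.
\end{proof}

\begin{cor}\label{cor:prisms}
For every $m\ge2$ the polytope $P_3\times[0,1]^{m-2}\subset\R^m$ has on average more than $3^m-1$ normals through a point.
\end{cor}

\begin{proof}
For an interior point $y$ of a convex body $K$, the number $n(K,y)+1$ counts the points $x\in K$ such that $x-y$ belongs to the normal cone of $K$ at $x$. The additional point is $x=y$. The normal cones of an orthogonal product are the products of the normal cones of the factors, so $n(K)+1$ is multiplicative. It equals $3$ for a segment. Hence the average for the prism is $3^{m-2}\big(n(P_3)+1\big)-1>3^m-1$.
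\end{proof}

\begin{remark}[Smooth bodies]
Restricting to smooth bodies of positive curvature does not change $N$. Indeed, if $h_K$ is the support function of $K$, every local extremum of $u\mapsto h_K(u)-\langle y,u\rangle$ on the unit circle gives a normal through $y$. For a polygon $P$ and almost every $y\in P$, all the normals through $y$ come from strict local extrema: minima for the edges and maxima for the vertices. Near each of them a local extremum survives a small uniform perturbation of $h_P$. By Fatou's lemma, $\liminf n(K_i)\ge n(P)$ for any convex bodies $K_i\to P$. By Proposition \ref{prop:approx} and Corollary \ref{cor:sup}, the polygons already have supremum $N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chakerian66}
G.~D. Chakerian, \emph{Sets of constant width}, Pacific J. Math. \textbf{19} (1966), 13--21.

\bibitem{Chakerian84}
G.~D. Chakerian, \emph{The number of diameters through a point inside an oval}, Rev. Un. Mat. Argentina \textbf{29} (1984), 282--290.

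\bibitem{DL}
G. Domokos and Z. L\'angi, \emph{On the average number of normals through points of a convex body}, arXiv:1406.0813 (2014).

\bibitem{DLS}
G. Domokos, Z. L\'angi and T. Szab\'o, \emph{On the equilibria of finely discretized curves and surfaces}, Monatsh. Math. \textbf{168} (2012), 321--345.

\bibitem{Federer}
H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Hann93}
K. Hann, \emph{The average number of normals through a point in a convex body and a related Euler-type identity}, Geom. Dedicata \textbf{48} (1993), 27--55.

\bibitem{Hann96}
K. Hann, \emph{What's the bound on the average number of normals?}, Amer. Math. Monthly \textbf{103} (1996), 897--900.

\bibitem{Hann97}
K. Hann, \emph{Normals in a Minkowski plane}, Geom. Dedicata \textbf{64} (1997), 355--364.

\bibitem{Hug}
D. Hug, \emph{On the mean number of normals through a point in the interior of a convex body}, Geom. Dedicata \textbf{55} (1995), 319--340.

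\bibitem{Santalo}
L.~A. Santal\'o, \emph{Note on convex spherical curves}, Bull. Amer. Math. Soc. \textbf{50} (1944), 528--534.

\end{thebibliography}

\end{document}
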